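# RIGIDITY OF ANALYTIC QUOTIENTS WITH LARGE CONTINUUM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model with arbitrarily large continuum in which every isomorphism between quotients of $\mathcal P(\omega)$ by analytic ideals has a continuous lifting. Farah and Shelah obtained this for Borel ideals with $2^{\aleph_0}=\aleph_2$, and Dow for the ideal of finite sets with larger continuum. Our forcing poset combines Cohen reals with a countable support family of Silver reals of restricted memory. The argument also applies to reduced products of compact groups and of matrix algebras.

## 1. Introduction

In 1956, Walter Rudin [Rud56] showed that under the continuum hypothesis, the Boolean algebra $\mathcal P(\omega)/\mathrm{fin}$ has automorphisms which are not induced by any map on the integers. A quarter of a century later, Shelah [She82, Chapter IV] constructed a model without such automorphisms. The same contrast was then found for other quotients. Under CH, for instance, all quotients by $F_\sigma$ ideals are isomorphic [JK84], while forcing axioms make large classes of quotients rigid [SS88, Vel93, Far00].

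For a survey of the subject, see [FGVV25]. The usual way to express rigidity is through liftings. A *lifting* of $\Phi\colon\mathcal P(\omega)/\mathcal I\to\mathcal P(\omega)/\mathcal J$ is a map $F\colon\mathcal P(\omega)\to\mathcal P(\omega)$ with $\Phi([a])=[F(a)]$ for all $a$. An isomorphism with a continuous lifting is described by a single real, so it cannot be a mere product of a back-and-forth construction.

Farah and Shelah [FS14] proved that consistently, every isomorphism between quotients by Borel ideals has a continuous lifting. Ghasemi [Gha15] extended this to reduced products of matrix algebras. Both use countable support iterations of length $\omega_2$, so the continuum in their models is $\aleph_2$. Dow [Dow22] showed that all automorphisms of $\mathcal P(\omega)/\mathrm{fin}$ can be trivial while $2^{\aleph_0}>\aleph_2$. To our knowledge, it has remained open whether the theorem of Farah and Shelah is compatible with a larger continuum. We show that it is, and that analytic ideals may be allowed.

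Our poset has two kinds of coordinates:

- Cohen coordinates, which have finite support;
- Silver coordinates, which have countable support. Each has a *memory* of at most $\aleph_1$ other coordinates, and a condition may prescribe its bits as Borel functions of that memory.

Several ingredients come from earlier work. Overwriting part of a generic real with an old real, in order to obtain a lifting on a small set, goes back to [She82] and [Jus92]; it is done with Silver-like reals in [FS14] and [Gha15]. Using a second kind of generic real to combine these local liftings is the strategy of [FS14], where random reals play that role. Iterations along partial orders with small initial segments are due to Groszek and Jech [GJ91]. What we add is a presentation of the conditions in which one category argument (Lemma 6.1) replaces the analysis of the tail of an iteration, together with a way of making ordinary Silver reals serve all interval partitions of the extension (Lemma 7.4).

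Throughout, ideals on $\omega$ are proper and contain all finite sets. The main result is the following:

**Theorem 1.1.** *Assume* CH*, and let $\kappa$ be a cardinal with $\kappa^{\aleph_1}=\kappa$. There is a poset $\mathbb P$ which preserves all cardinals and cofinalities and forces:*

*(M1)* $\operatorname{cov}(\mathcal M)=2^{\aleph_0}=\kappa$.

*(M2) For all analytic ideals $\mathcal I,\mathcal J$, every isomorphism $\mathcal P(\omega)/\mathcal I\to\mathcal P(\omega)/\mathcal J$ has a continuous lifting.*

*(M3) For all analytic ideals $\mathcal I,\mathcal J$ and all sequences $k,\ell$ of positive integers, every $*$-isomorphism between the reduced products $\prod_n M_{k(n)}(\mathbb C)/\mathcal I$ and $\prod_n M_{\ell(n)}(\mathbb C)/\mathcal J$ has a Borel lifting on the unit ball.*

The paper is organised as follows.

- Section 2 explains the design of the poset and lists the classical facts we use. The poset is defined in section 3.
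- Sections 4 and 5 establish its basic properties and prove (M1).
- Section 6 turns forcing statements into statements about Baire category.
- Sections 7 and 8 prove a lifting theorem for reduced products of compact groups, first locally and then globally. Section 9 deduces (M2) and (M3).
- Section 10 discusses what the method does not give.

## 2. Motivational Preface

Suppose $\Phi$ is an isomorphism in the extension. Some set $X$ of $\aleph_1$ many coordinates reflects $\Phi$, so it suffices to describe $\Phi(y)$ for those $y$ which are computed from the coordinates in $X$.

Take a Silver real whose memory is $X$. Its image under $\Phi$ is a Borel function of countably many generic reals, as forced by some condition $p$. We can strengthen $p$ so that, on some of its free positions, the Silver real copies any given $y$ from $X$. The same Borel function then computes $\Phi(y)$ on a piece of $\omega$. That function has other generic reals as arguments, and we remove them with the quantifier "for comeagre many".

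Next, take a Cohen real outside $X$. The Borel function computing its image agrees with $\Phi$ on all the pieces found before. There are so many pieces that it determines $\Phi$ everywhere.

The memories must therefore be large enough to contain any given $\aleph_1$ many coordinates. Keeping them no larger than that gives the $\aleph_2$-cc, however many coordinates there are.

We write $\forall^*u$ for "for comeagre many $u$". Borel and analytic sets and Borel maps are given by codes and are reinterpreted in extensions. A set or map on $(2^\omega)^S$ is identified with the corresponding cylinder on $(2^\omega)^{S'}$ for $S'\supseteq S$. Besides Shoenfield's absoluteness theorem and the Kuratowski–Ulam theorem, we need the following; see [Kec95] for (i)–(iii) and [BJ95] for (iv) and (v).

**Fact 2.1.**

(i) Analytic sets have the Baire property. If $B$ is analytic, so is $\{x\mid\forall^*u\colon(x,u)\in B\}$.

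(ii) An analytic subset of a product of two Polish spaces, all of whose vertical sections are non-empty, contains the graph of a function which is continuous on a comeagre set.

(iii) Any two non-empty perfect Polish spaces have homeomorphic dense $G_\delta$ subsets.

(iv) If $E\subseteq2^\omega$ is comeagre, there are $w^*\in2^\omega$ and an interval partition such that $E$ contains every real agreeing with $w^*$ on infinitely many of the intervals.

(v) (Jalali-Naini, Talagrand) For every ideal with the Baire property, there is an interval partition such that no member of the ideal contains infinitely many of the intervals.

## 3. Defining the Forcing Poset

From now on, the ground model $V$ satisfies CH and $\kappa^{\aleph_1}=\kappa$. In particular, $\operatorname{cf}(\kappa)\geq\aleph_2$. We call the even ordinals below $\kappa$ *Cohen indices* and the odd ones *Silver indices*.

**Definition 3.1.** List $[\kappa]^{\leq\aleph_1}$ as $\langle X_\alpha\mid\alpha<\kappa\text{ odd}\rangle$, with every set occurring cofinally often. We define the *memory* $m(\alpha)\subseteq\alpha$ by induction. If $\alpha$ is a Silver index, $X_\alpha\subseteq\alpha$ and $m(\beta)\subseteq X_\alpha$ for all $\beta\in X_\alpha$, let $m(\alpha):=X_\alpha$. Otherwise, let $m(\alpha):=\varnothing$.

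A set $X\subseteq\kappa$ is *closed* if $m(\alpha)\subseteq X$ for all $\alpha\in X$.

**Observation 3.2.** The least closed superset of $Y$ is $\operatorname{cl}(Y)=Y\cup\bigcup_{\alpha\in Y}m(\alpha)$, which has size at most $|Y|+\aleph_1$. Every closed set $X$ of size at most $\aleph_1$ is bounded in $\kappa$, and hence equals $m(\alpha)$ for some Silver index $\alpha\notin X$.

**Definition 3.3.** A *condition* $p\in\mathbb P$ consists of the following:

(i) A countable set $\operatorname{supp}(p)\subseteq\kappa$. A pair $(\alpha,k)\in\operatorname{supp}(p)\times\omega$ is called a Cohen or Silver *position*, according to the type of $\alpha$.

(ii) A finite partial function $s^p$ from the Cohen positions to $2$, called the *stem*.

(iii) A set $\operatorname{free}(p)$ of Silver positions which contains infinitely many positions at each Silver index in $\operatorname{supp}(p)$.

(iv) For each other Silver position $(\alpha,k)$, an *equation*
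$$x_\alpha(k)=h^p_{\alpha,k}\bigl(x\restriction(m(\alpha)\cap\operatorname{supp}(p))\bigr),$$
where $h^p_{\alpha,k}$ is a Borel function with values in $2$.

The *body* $[p]$ is the Borel set of all $x\in(2^\omega)^{\operatorname{supp}(p)}$ which extend the stem and satisfy all equations.

Let $C_p$ be the space of all assignments of bits to the Cohen positions which extend $s^p$. The *parameter space* of $p$ is $\Omega_p:=C_p\times2^{\operatorname{free}(p)}$. Since $m(\alpha)\subseteq\alpha$, we can solve the equations by induction on $\alpha$. This gives a Borel bijection $\pi_p\colon\Omega_p\to[p]$, whose inverse is a restriction map.

**Definition 3.4.** Let $B$ be a Borel set depending only on indices in $\operatorname{supp}(p)$. We say that $p$ is *inside* $B$ if
$$\forall^*c\in C_p\ \ \forall w\in2^{\operatorname{free}(p)}\colon\ \pi_p(c,w)\in B.$$
We let $q\leq p$ if $\operatorname{supp}(q)\supseteq\operatorname{supp}(p)$ and $q$ is inside $[p]$.

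**Fact 3.5.**

(i) If $q\leq p$, then $s^q\supseteq s^p$. If moreover $p$ is inside $B$, so is $q$. In particular, $\leq$ is transitive.

(ii) If $q\leq p$, then no position carrying an equation in $p$ is free in $q$.

(iii) Enlarging the support, extending the stem or adding equations strengthens a condition, as long as Definition 3.3 (iii) remains true.

For (i), note that the projection $C_q\to C_p$ is continuous and open, so preimages of comeagre sets are comeagre. For (ii), note that flipping a free bit of $q$ at index $\alpha$ changes nothing at indices below $\alpha$.

**Definition 3.6.** Let $X$ be closed, and let $\mathbb P_X$ be the set of conditions with support contained in $X$. For $p\in\mathbb P$, let $p\restriction X\in\mathbb P_X$ be the part of $p$ at indices in $X$. For $r\in\mathbb P_X$ with $r\leq p\restriction X$, let $r\oplus p$ be the condition which agrees with $r$ on $X$ and with $p$ outside $X$.

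**Fact 3.7.** We have $p\leq p\restriction X$, and $r\oplus p$ is below both $r$ and $p$. If $q\leq p$, then $q\restriction X\leq p\restriction X$.

Indeed, $\pi_q(c,w)\restriction X$ depends only on the parameters at indices in $X$. So if $B$ depends only on such indices, then $q$ is inside $B$ iff $q\restriction X$ is.

**Lemma 3.8.** *$\mathbb P$ is $\aleph_2$-cc.*

*Proof.* Given $\aleph_2$ many conditions, we may assume by CH that their supports form a $\Delta$-system with root $R$. As $|\operatorname{cl}(R)|\leq\aleph_1$, we may also assume that each support meets $\operatorname{cl}(R)$ only in $R$. The equations at indices in $R$ then mention only indices in $R$. By CH, two of the conditions are identical on $R$, and their union is a common strengthening. □

## 4. Category and the Generic Sequence

**Lemma 4.1.** *Let $E\subseteq\Omega_p$ be non-meagre with the Baire property. Then there is a $q\leq p$ with the same support which is inside a Borel subset of $\pi_p[E]$.*

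*Proof.* Choose a basic open set $[s]\times[\sigma_0]\subseteq\Omega_p$, with $s\supseteq s^p$, and dense open sets $U_k\subseteq\Omega_p$ such that
$$E_0:=([s]\times[\sigma_0])\cap\bigcap_kU_k\subseteq E.$$
Let $\langle(k_n,t_n)\mid n<\omega\rangle$ list all pairs of an integer and a finite extension of $s$ on the Cohen positions. We construct increasing finite partial functions $\sigma_n$ on $\operatorname{free}(p)$ and increasing finite sets $T_n\subseteq\operatorname{free}(p)\setminus\operatorname{dom}(\sigma_n)$, starting with $T_0:=\varnothing$.

At step $n$, begin with $(t,\sigma):=(t_n,\sigma_n)$ and go through all $\eta\in2^{T_n}$. For each $\eta$, extend $t$ and $\sigma$, keeping $\operatorname{dom}(\sigma)$ disjoint from $T_n$, so that $[t]\times[\sigma\cup\eta]\subseteq U_{k_n}$. Call the final pair $(t_n',\sigma_{n+1})$. Then enlarge $T_n$ by unused positions, in such a way that $\bigcup_nT_n$ ends up containing infinitely many positions at each Silver index of $p$.

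Let $q$ arise from $p$ by extending the stem to $s$ and adding the constant equations given by $\bigcup_n\sigma_n$. For each $k$, the set $\bigcup\{[t_n']\mid k_n=k\}$ is dense and open in $[s]$. If $c$ belongs to all these sets and $w\supseteq\bigcup_n\sigma_n$, then $(c,w)\in E_0$. Hence $q$ is inside the Borel set $\pi_p[E_0]$. □

The next lemma is the standard description of a generic point, as in [Zap08].

**Lemma 4.2.** *Let $G$ be $\mathbb P$-generic. There is a $z=\langle z_\alpha\mid\alpha<\kappa\rangle\in(2^\omega)^\kappa$ such that for every ground model Borel set $B$ depending on countably many indices, $z\in B$ iff some $p\in G$ is inside $B$. Moreover, $G=\{p\mid z\in[p]\}$.*

*Proof.* By Lemma 4.1, the conditions which are inside $B$ or inside its complement are dense. By Fact 3.5 (i), $G$ cannot contain conditions of both kinds. If $p$ is inside $\bigcup_nB_n$, then Lemma 4.1 also shows that the conditions inside some $B_n$ are dense below $p$.

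Let $z_\alpha(k):=i$ if some $p\in G$ is inside $\{x\mid x_\alpha(k)=i\}$. The first claim follows by induction on Borel codes. The second follows from it, since every $p$ is inside $[p]$, and every condition inside $[p]$ whose support contains $\operatorname{supp}(p)$ is below $p$. □

We write $\dot z$ for the name of $z$.

**Corollary 4.3.** *If $B\subseteq(2^\omega)^{\operatorname{supp}(p)}$ is analytic and $p\Vdash\dot z\in B$, then $\pi_p^{-1}[B]$ is comeagre in $\Omega_p$.*

*Proof.* Otherwise, Lemma 4.1 gives a $q\leq p$ inside a Borel set disjoint from $B$. This disjointness is absolute, so $q\Vdash\dot z\notin B$. □

**Corollary 4.4.** *Let $S\subseteq\kappa$ be countable and let $\gamma\notin\operatorname{cl}(S)$ be a Cohen index. If $f\in V$ is a Borel map on $(2^\omega)^S$ and $f(z\restriction S)$ codes a dense open set $U\subseteq2^\omega$, then $z_\gamma\in U$.*

*Proof.* Being a code for a dense open set is a Borel property, so we may assume that all values of $f$ are such codes. Let $p$ be a condition with $S\cup\{\gamma\}\subseteq\operatorname{supp}(p)$. For $x\in[p]$, the restriction $x\restriction S$ does not depend on the parameter $x_\gamma$. By Kuratowski–Ulam, $x_\gamma$ lies in the set coded by $f(x\restriction S)$ for comeagre many parameters. Now apply Lemmas 4.1 and 4.2. □

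## 5. Fusion and Borel Reading

Given $p$, a stem $t\supseteq s^p$, a finite $T\subseteq\operatorname{free}(p)$ and $\eta\in2^T$, let $p\wedge(t,\eta)$ be the result of extending the stem to $t$ and adding the constant equations given by $\eta$.

The following fusion is modelled on the one for side-by-side products [Bau85]. It works here because an equation found under one assumption $\eta$ remains a legal equation when that assumption is dropped.

**Lemma 5.1.** *Let $p\in\mathbb P$ and let $\mathcal D_k$, $k<\omega$, be dense open sets. Then there are $q\leq p$ and countable sets $\mathcal D_k'\subseteq\mathcal D_k$ which are predense below $q$ and whose members have supports contained in $\operatorname{supp}(q)$.*

*Proof.* We construct conditions $p_n$ with stem $s^p$ and increasing finite sets $T_n\subseteq\operatorname{free}(p_n)$, starting with $p_0:=p$ and $T_0:=\varnothing$. Each $p_{n+1}$ will retain all equations of $p_n$. At stage $n$, a bookkeeping device hands us an integer $k_n$ and a stem $t_n\supseteq s^p$ on the Cohen positions of $p_n$. It does so in such a way that every such pair on the union of the supports occurs.

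*Step 1: one stage.* List $2^{T_n}$ as $\eta_0,\dots,\eta_{l-1}$, and let $p^0:=p_n$ and $t^0:=t_n$. Given $p^i$ and $t^i$, choose $r\leq p^i\wedge(t^i,\eta_i)$ in $\mathcal D_{k_n}$, and let $t^{i+1}:=s^r$. Let $p^{i+1}$ have support $\operatorname{supp}(r)$ and stem $s^p$, with the following equations:

- all equations of $p^i$;
- the equations of $r$ at those positions outside $T_n$ which carry no equation in $p^i$.

By Fact 3.5 (ii), $\operatorname{free}(p^{i+1})=\operatorname{free}(r)\cup T_n$, so this is a condition.

Let $r':=p^{i+1}\wedge(t^{i+1},\eta_i)$. Then $r'$ and $r$ have the same support and the same parameter space. For comeagre many $c$ and all $w$, the point $\pi_r(c,w)$ satisfies the equations of both $r$ and $p^i\wedge(t^i,\eta_i)$. It therefore satisfies those of $r'$, and so equals $\pi_{r'}(c,w)$. Hence $r'\leq r$.

Let $p_{n+1}:=p^l$ and $t_n':=t^l$. Since $\mathcal D_{k_n}$ is open,
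$$p_{n+1}\wedge(t_n',\eta)\in\mathcal D_{k_n}\quad\text{for all }\eta\in2^{T_n}.\tag{$*_1$}$$
Finally, enlarge $T_n$ to a finite $T_{n+1}\subseteq\operatorname{free}(p_{n+1})$, making sure that each Silver index in the union of the supports eventually receives infinitely many positions.

*Step 2: the limit.* Let $q$ have the union of the supports, the stem $s^p$ and all equations of all $p_n$. The positions in $\bigcup_nT_n$ are free in $q$, so $q$ is a condition below every $p_n$. Let $\mathcal D_k'$ consist of the conditions in $(*_1)$ with $k_n=k$.

Given $q'\leq q$ and $k$, let $t$ be the part of $s^{q'}$ on $\operatorname{supp}(q)$, and find $n$ with $(k_n,t_n)=(k,t)$. Then $t_n'$ is compatible with $s^{q'}$, so we may extend the stem of $q'$ to include it. By Lemma 4.1, a further strengthening is inside $\{x\mid x\restriction T_n=\eta\}$ for some $\eta$. This condition is below $p_{n+1}\wedge(t_n',\eta)$. □

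**Definition 5.2.** A condition $q$ *reads* a name $\dot y$ for an element of $2^\omega$ if there is a Borel map $F\in V$ such that $q\Vdash\dot y=F(\dot z\restriction\operatorname{supp}(q))$.

**Corollary 5.3.** *For every such name, the conditions reading it are dense. Moreover, $\mathbb P$ preserves all cardinals and cofinalities.*

*Proof.* Apply Lemma 5.1 to the sets $\mathcal D_k$ of conditions deciding $\dot y(k)$, and enumerate each $\mathcal D_k'$. Let $F(x)(k)$ be the value decided by the first member of $\mathcal D_k'$ whose body contains $x$, or $0$ if there is none. By Lemma 4.2, this $F$ works.

Lemma 5.1 also shows that every countable set of ordinals in the extension is covered by a countable set in $V$. Together with Lemma 3.8, this gives the second claim. □

**Lemma 5.4.** *In the extension, $\operatorname{cov}(\mathcal M)=2^{\aleph_0}=\kappa$.*

*Proof.* Every real has the form $F(z\restriction S)$ with $F,S\in V$ and $S$ countable, and there are $\kappa$ many such pairs. Given fewer than $\kappa$ many dense open subsets of $2^\omega$, write their codes in this form. Some Cohen index $\gamma$ lies outside all the corresponding sets $\operatorname{cl}(S)$. By Corollary 4.4, $z_\gamma$ belongs to all the given sets. □

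This proves (M1) of Theorem 1.1.

## 6. From Forcing to Category

Let $X$ be closed and $p\in\mathbb P$. Separating the parameters at indices in $X$ from the others, we write
$$\Omega_p=\Omega_{p\restriction X}\times\Omega^X_p.$$
For $x\in[p\restriction X]$ and $u\in\Omega_p^X$, let $\pi^X_p(x,u)$ be the unique point of $[p]$ which extends $x$ and has the parameters $u$ outside $X$. This is a Borel map. If $x$ is defined on more indices, we first restrict it to $\operatorname{supp}(p)\cap X$.

**Lemma 6.1.** *Let $B\subseteq(2^\omega)^{\operatorname{supp}(p)}$ be analytic and assume $p\Vdash\dot z\in B$. Then*
$$p\restriction X\Vdash\ \forall^*u\in\Omega^X_p\colon\ \pi_p^X(\dot z,u)\in B.$$

*Proof.* Let $B^*:=\{x\in[p\restriction X]\mid\forall^*u\colon\pi^X_p(x,u)\in B\}$, which is analytic. Fix $q\leq p\restriction X$ and let $r:=q\restriction X$.

The condition $r\oplus p$ forces $\dot z\in B$, and its parameter space is $\Omega_r\times\Omega^X_p$. For comeagre many $v\in\Omega_r$ we have $\pi_r(v)\in[p\restriction X]$. For such $v$ and all $u$, the point $\pi_{r\oplus p}(v,u)$ extends $\pi^X_p(\pi_r(v),u)$. So by Corollary 4.3 and Kuratowski–Ulam, $\pi_r^{-1}[B^*]$ is comeagre.

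By Lemma 4.1, some $r'\leq r$ in $\mathbb P_X$ is inside a Borel set $E\subseteq B^*$. Then $r'\oplus q$ is below $q$ and forces $\dot z\in E$.

Since analytic sets have the Baire property, the inclusion $E\subseteq B^*$ says the following: for each $x\in E$ and each $G_\delta$ set $W$ which is dense in a non-empty open subset of $\Omega_p^X$, there is a $u\in W$ with $\pi^X_p(x,u)\in B$. This is a $\Pi^1_2$ statement, so it remains true in the extension. □

We will apply this to sets $X$ arising from elementary submodels. Call $N\prec H(\theta)$, for a sufficiently large regular $\theta$, *suitable* if $N\in V$, $|N|=\aleph_1$, $N^\omega\subseteq N$, and $N$ contains $m$ and $\mathbb P$. By CH, any countably many names lie in a suitable model.

**Fact 6.2.** Let $N$ be suitable, $X:=N\cap\kappa$, and let $G$ be generic.

(i) $X$ is closed and $\mathbb P_X=\mathbb P\cap N$.

(ii) $N[G]\prec H(\theta)^{V[G]}$.

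(iii) If $r_0\in G\cap\mathbb P_X$ and $\dot w\in N$ is a name for a real, then some $r\leq r_0$ in $G\cap\mathbb P_X$ reads $\dot w$.

(iv) If $S\subseteq X$ is a countable set in $V$ and $F\in V$ is a Borel map on $(2^\omega)^S\times2^\omega$, then the map $F(z\restriction S,\cdot)$ has a code in $N[G]$.

Here (i) and (iv) follow from $N^\omega\subseteq N$ and $\omega_1\subseteq N$, and (ii) is standard. For (iii), take a maximal antichain in $N$ below $r_0$ consisting of conditions which read $\dot w$. By Lemma 3.8, it is a subset of $N$.

**Corollary 6.3.** *Let $N$, $X$ and $G$ be as above, and let $p$ be a condition with $p\restriction X\in G$. Let $\dot w\in N$ be a name for a real with value $w$, and let $\psi$ be a $\Sigma^1_1$ formula with parameters in $V$. If $p\Vdash\psi(\dot z\restriction\operatorname{supp}(p),\dot w)$, then in $V[G]$,*
$$\forall^*u\in\Omega_p^X\colon\ \psi(\pi^X_p(z,u),w).$$

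*Proof.* Choose $r\leq p\restriction X$ in $G\cap\mathbb P_X$ which reads $\dot w$ via $f$. Apply Lemma 6.1 to $r\oplus p$ and the set
$$\{x\mid\psi(x\restriction\operatorname{supp}(p),f(x\restriction\operatorname{supp}(r)))\}.\qquad\square$$

Note that $p$ itself need not belong to $G$.

## 7. Local Liftings

In this section and the next, we work in $V[G]$.

**Definition 7.1.** Let $\Gamma=\prod_n\Gamma_n$, where each $\Gamma_n$ is a compact group with a compatible bi-invariant metric $d_n$. For an analytic ideal $\mathcal I$, let
$$g\sim_{\mathcal I}g'\quad\text{iff}\quad\{n\mid d_n(g_n,g_n')>\varepsilon\}\in\mathcal I\text{ for all }\varepsilon>0.$$
This is an analytic congruence on $\Gamma$, and we write $\Gamma/\mathcal I$ for the quotient group. For $a\subseteq\omega$, let $g|a$ agree with $g$ on $a$ and be $1$ elsewhere.

Let $\Delta/\mathcal J$ be another such quotient. An isomorphism $\Phi\colon\Gamma/\mathcal I\to\Delta/\mathcal J$ *respects coordinates* if there is a Boolean isomorphism $\varphi\colon\mathcal P(\omega)/\mathcal I\to\mathcal P(\omega)/\mathcal J$ such that
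$$\Phi(g|a)\sim_{\mathcal J}\Phi(g)|\varphi(a)\quad\text{for all }g\text{ and }a.\tag{$*_2$}$$
Here and below, $\Phi$ and $\varphi$ also denote arbitrary fixed liftings.

(Such maps are studied in general in [DFV23].) Fix $\Phi$ and $\varphi$ as above. The inverse of $\Phi$ respects coordinates as well, so everything we prove also applies to $\Phi^{-1}$.

**Definition 7.2.** A set $a\subseteq\omega$ is *tame* for $\Phi$ if the set
$$R_a:=\{(g,v)\in\Gamma\times\Delta\mid v\sim_{\mathcal J}\Phi(g|a)\}$$
is analytic.

Our goal is to show that $\omega$ is tame. We first fix a way of describing group elements by bits.

**Observation 7.3.** There are an interval partition $\langle L_n\rangle$ of $\omega$ and maps $\nu_n\colon2^{L_n}\to\Gamma_n$ with $2^{-n}$-dense range. They combine to a continuous map $\nu\colon2^\omega\to\Gamma$. Choosing approximations coordinatewise gives a Borel map $\sigma\colon\Gamma\to2^\omega$ with $\nu(\sigma(g))\sim_{\mathcal I}g$ for all $g$. If all $\Gamma_n$ are finite, $\sigma$ is continuous.

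We also fix a continuous surjection $\rho\colon2^\omega\to\Delta$.

The free positions of a condition form a ground model set, and this set need not contain any long intervals. We compensate for this by rearranging the bits.

**Lemma 7.4.** *For every interval partition $\langle K_j\rangle$ of $\omega$, there is a strictly increasing $e\colon\omega\to\omega$ such that for each infinite $D\subseteq\omega$ in $V$, there are infinitely many $j$ with $e[K_j]\subseteq D$.*

*Proof.* The partition is a ground model Borel function of some $z\restriction S$, with $S$ countable. Take a Cohen index $\gamma\notin\operatorname{cl}(S)$. Given $D$ and $n$, consider the set of all $c\subseteq\omega$ such that for some $j>n$, the increasing enumeration of $c$ is defined on $K_j$ and maps it into $D$. This set is dense and open, and its code is a ground model Borel function of $z\restriction S$. By Corollary 4.4, it contains $z_\gamma$. So the increasing enumeration of $z_\gamma$ is as required. □

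**Lemma 7.5.** *For every interval partition $\langle I_j\rangle$, some union of infinitely many of the intervals is tame for $\Phi$.*

*Proof.* Let $K_j:=\bigcup_{n\in I_j}L_n$ and take $e$ from Lemma 7.4. Choose a suitable $N$ containing names for all objects fixed so far, and let $X:=N\cap\kappa$.

*Step 1: reading the image of a Silver real.* By Observation 3.2, there is a Silver index $\alpha\notin X$ with $m(\alpha)=X$. Let $g^*:=\nu(z_\alpha\circ e)$. By Corollary 5.3, there are $p\in G$ with $\alpha\in\operatorname{supp}(p)$ and a Borel map $F\in V$ such that $p$ forces all our assumptions on the names, as well as
$$\rho(F(\dot z))=\Phi(\dot g^*).\tag{$*_3$}$$
In $V$, choose an infinite and co-infinite subset $D$ of $\{k\mid(\alpha,k)\in\operatorname{free}(p)\}$. The set
$$a:=\bigcup\{I_j\mid e[K_j]\subseteq D\}$$
is a union of infinitely many intervals, and it belongs to $N[G]$. We will show that $a$ is tame.

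Write $\Omega^X_p=2^D\times\Omega'$, where the first factor holds the parameters at the positions $\{\alpha\}\times D$. In $V$, identify $\Omega'$ with $2^\omega$. For $w\in2^D$ and $u\in\Omega'$, let
$$h(w,u):=\rho\bigl(F(\pi_p^X(z,(w,u)))\bigr).$$
By Fact 6.2 (iv), the Borel map $h$ has a code in $N[G]$.

For $w\in2^D$, define $g_w\in\Gamma$ by $g_w(n):=\nu_n((w\circ e)\restriction L_n)$ for $n\in a$ and $g_w(n):=1$ otherwise. Since $e$ is injective, every $g|a$ is $\sim_{\mathcal I}$-equivalent to some $g_w$.

*Step 2: overwriting the Silver real.* We claim that for every $w\in2^D$,
$$\forall^*u\in\Omega'\colon\ h(w,u)|\varphi(a)\sim_{\mathcal J}\Phi(g_w).\tag{$*_4$}$$
All parameters of this claim are in $N[G]$. By elementarity, it suffices to consider $w\in N[G]$.

Let $\dot w\in N$ be a name for $w$, and let $r\leq p\restriction X$ in $G\cap\mathbb P_X$ read $\dot w$ via $f$. Let $p'$ arise from $r\oplus p$ by adding the equations
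$$x_\alpha(k)=f(x\restriction\operatorname{supp}(r))(k)\qquad(k\in D).$$
These are legal because $\operatorname{supp}(r)\subseteq m(\alpha)$, and infinitely many positions at $\alpha$ remain free. We have $p'\leq p$, $p'\restriction X=r\in G$ and $\Omega^X_{p'}=\Omega'$.

The condition $p'$ forces $\dot z_\alpha\restriction D=\dot w$, and hence $\dot g^*|a=g_{\dot w}$. By $(*_2)$ and $(*_3)$, it forces
$$\rho(F(\dot z))|\varphi(a)\sim_{\mathcal J}\Phi(g_{\dot w}).$$
This is a $\Sigma^1_1$ statement about $\dot z\restriction\operatorname{supp}(p)$ and a real coding $\Delta$, $\mathcal J$, $\rho$, $\varphi(a)$ and $\Phi(g_{\dot w})$. That real has a name in $N$, so Corollary 6.3 applies to $p'$. In $V[G]$, the point $\pi^X_{p'}(z,u)$ extends $\pi^X_p(z,(w,u))$, because $f(z\restriction\operatorname{supp}(r))=w$. This gives $(*_4)$.

*Step 3: tameness.* By $(*_4)$, we have $(g,v)\in R_a$ iff
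$$\exists w\in2^D\colon\ g|a\sim_{\mathcal I}g_w\ \text{ and }\ \forall^*u\colon\ v\sim_{\mathcal J}h(w,u)|\varphi(a).$$
By Fact 2.1 (i), this is analytic. □

## 8. Global Liftings

We need many tame sets on the target side, and we get them from the inverse map.

**Lemma 8.1.** *For every interval partition, there is a set $a$, tame for $\Phi$, such that $\varphi(a)$ is equal modulo $\mathcal J$ to a union of infinitely many of the intervals.*

*Proof.* By Lemma 7.5, some such union $b$ is tame for $\Phi^{-1}$. Choose $a$ with $\varphi(a)=b$ modulo $\mathcal J$. By $(*_2)$, we have $v\sim_{\mathcal J}\Phi(g|a)$ iff
$$v\sim_{\mathcal J}v|b\quad\text{and}\quad g|a\sim_{\mathcal I}\Phi^{-1}(v|b).$$
Both conditions are analytic. □

**Lemma 8.2.** *The set $\omega$ is tame for $\Phi$.*

*Proof.* If $\Gamma$ is finite, then $\Gamma/\mathcal I$ is trivial and the claim is clear. Otherwise, $\Gamma$ is perfect. By Fact 2.1 (iii), there is a Borel map $\tau\colon2^\omega\to\Gamma$ which restricts to a homeomorphism between dense $G_\delta$ sets. Choose a suitable $N$ containing names for our objects, and let $X:=N\cap\kappa$.

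*Step 1: reading the image of a Cohen real.* Take a Cohen index $\gamma\notin X$. There are $p\in G$ and a Borel map $F\in V$ such that $p$ forces our assumptions on the names, as well as
$$\rho(F(\dot z))=\Phi(\tau(\dot z_\gamma)).$$
We may assume that $\operatorname{supp}(p)$ contains $\gamma$ and some other index outside $X$. Write $\Omega_p^X=O\times\Omega'$, where $O\subseteq2^\omega$ is the clopen set given by the stem at $\gamma$, and identify $\Omega'$ with $2^\omega$ in $V$. Let
$$h_0(c,u):=\rho\bigl(F(\pi^X_p(z,(c,u)))\bigr).$$
As before, $h_0$ has a code in $N[G]$.

We claim that for every tame $a$,
$$\forall^*(c,u)\in O\times\Omega'\colon\ \bigl(\tau(c),\,h_0(c,u)|\varphi(a)\bigr)\in R_a.\tag{$*_5$}$$
By elementarity, we may assume $a\in N[G]$, and then $R_a$ has an analytic code in $N[G]$. Choose names in $N$ for $a$ and this code. Some $r\leq p\restriction X$ in $G\cap\mathbb P_X$ forces that the code defines $R_a$; this follows from the antichain argument for Fact 6.2 (iii). By $(*_2)$,
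$$r\oplus p\Vdash\bigl(\tau(\dot z_\gamma),\,\rho(F(\dot z))|\varphi(a)\bigr)\in R_a.$$
Expressed through the code, this is a $\Sigma^1_1$ statement whose parameter has a name in $N$. Corollary 6.3 yields $(*_5)$.

We now transfer $(*_5)$ along $\tau$. There are a basic open set $U=\prod_{n<n_0}U_n\times\prod_{n\geq n_0}\Gamma_n$ and a Borel map $h\colon U\times\Omega'\to\Delta$, equal to $h_0(\tau^{-1}(g),u)$ for comeagre many $g$, such that for every tame $a$,
$$\forall^*(g,u)\in U\times\Omega'\colon\ h(g,u)|\varphi(a)\sim_{\mathcal J}\Phi(g|a).\tag{$*_6$}$$

*Step 2: translating.* Let $y\in\Gamma$ satisfy $y_n=1$ for $n<n_0$. Then $g\mapsto yg$ is a homeomorphism of $U$, and we can define
$$k_y(g,u):=h(yg,u)\,h(g,u)^{-1}.$$
Let $a$ be tame. Applying $(*_6)$ to both factors, we see that for comeagre many $(g,u)$,
$$k_y(g,u)|\varphi(a)\sim_{\mathcal J}\Phi((yg)|a)\,\Phi(g|a)^{-1}\sim_{\mathcal J}\Phi(y|a)\sim_{\mathcal J}\Phi(y)|\varphi(a).$$
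So $\varphi(a)$ belongs to
$$\mathcal K_y:=\{b\subseteq\omega\mid\forall^*(g,u)\colon k_y(g,u)|b\sim_{\mathcal J}\Phi(y)|b\}.$$

The family $\mathcal K_y$ is analytic, contains $\mathcal J$, and is closed under subsets and finite unions. By Lemma 8.1, for every interval partition it contains a union of infinitely many intervals. By Fact 2.1 (v), it cannot be a proper ideal. Thus $\omega\in\mathcal K_y$, that is,
$$\forall^*(g,u)\colon\ k_y(g,u)\sim_{\mathcal J}\Phi(y).\tag{$*_7$}$$

*Step 3: tameness.* For arbitrary $y\in\Gamma$, let $y':=y|(\omega\setminus n_0)$, so that $y'\sim_{\mathcal I}y$. By $(*_7)$, we have $(y,v)\in R_\omega$ iff $\forall^*(g,u)\colon v\sim_{\mathcal J}k_{y'}(g,u)$. This is analytic. □

It remains to improve an analytic graph to a good lifting. This step is well known (cf. [Far00]), and we include it for completeness.

**Theorem 8.3.** *In $V[G]$, every coordinate-respecting isomorphism $\Phi\colon\Gamma/\mathcal I\to\Delta/\mathcal J$ as in Definition 7.1 has a Borel lifting. If all $\Gamma_n$ are finite, it has a continuous lifting.*

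*Proof.* By Lemma 8.2 and Fact 2.1 (ii), there is a map $\Theta\colon2^\omega\to\Delta$ which is continuous on a comeagre set $E$ and satisfies $\Theta(w)\sim_{\mathcal J}\Phi(\nu(w))$ for all $w$. Apply Fact 2.1 (iv) to $E$, obtaining $w^*$ and an interval partition. We may assume that each interval is a union of sets $L_n$.

Let $a_0$ and $a_1$ consist of those $n$ for which $L_n$ lies in an even-numbered or an odd-numbered interval, respectively. For $w\in2^\omega$ and $i<2$, let $w^i$ agree with $w$ on $\bigcup_{n\in a_i}L_n$ and with $w^*$ elsewhere. Then $w^i\in E$, so
$$\Theta'(w):=\bigl(\Theta(w^0)|\varphi(a_0)\bigr)\cdot\bigl(\Theta(w^1)|\varphi(a_1)\bigr)$$
is continuous in $w$. By $(*_2)$,
$$\Theta'(w)\sim_{\mathcal J}\Phi(\nu(w)|a_0)\cdot\Phi(\nu(w)|a_1)\sim_{\mathcal J}\Phi(\nu(w)).$$
With $\sigma$ from Observation 7.3, the map $\Theta'\circ\sigma$ is the required lifting. □

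## 9. Boolean Algebras and Matrix Algebras

**Corollary 9.1.** *In $V[G]$, every isomorphism $\Phi\colon\mathcal P(\omega)/\mathcal I\to\mathcal P(\omega)/\mathcal J$ between analytic quotients has a continuous lifting.*

*Proof.* Let $\Gamma_n=\Delta_n=\mathbb Z/2\mathbb Z$ with the discrete metric. Then $\Gamma/\mathcal I$ is $\mathcal P(\omega)/\mathcal I$ under symmetric difference, and $g|a=g\cap a$. So $\Phi$ respects coordinates, with $\varphi:=\Phi$, and Theorem 8.3 applies. □

This proves (M2) of Theorem 1.1.

**Observation 9.2.** That a given continuous map lifts an isomorphism between two given analytic quotients is a $\Pi^1_2$ statement. Hence two analytic quotients which are isomorphic in $V[G]$ remain isomorphic in every further forcing extension.

For (M3), recall that $\prod_nM_{k(n)}(\mathbb C)/\mathcal I$ is the algebra of bounded sequences modulo those whose norms tend to $0$ along $\mathcal I$. The unit ball of the algebra of bounded sequences carries the product topology.

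**Corollary 9.3.** *In $V[G]$, every $*$-isomorphism $\Phi\colon\prod_nM_{k(n)}(\mathbb C)/\mathcal I\to\prod_nM_{\ell(n)}(\mathbb C)/\mathcal J$, with $\mathcal I$ and $\mathcal J$ analytic, has a Borel lifting on the unit ball.*

*Proof.* Let $\Gamma_n$ and $\Delta_n$ be the unitary groups of $M_{k(n)}(\mathbb C)$ and $M_{\ell(n)}(\mathbb C)$, with the norm metric. By polar decomposition, the unitary groups of the two reduced products are $\Gamma/\mathcal I$ and $\Delta/\mathcal J$.

Averaging over $\Gamma_n$ shows that the distance of a matrix $x$ from the scalars is at most $\max_{u\in\Gamma_n}\|ux-xu\|$. Central elements of the reduced product are therefore represented by sequences of scalars. In particular, the central projections are the classes of the characteristic functions $1_a$, for $a\subseteq\omega$.

So $\Phi$ induces a Boolean isomorphism $\varphi\colon\mathcal P(\omega)/\mathcal I\to\mathcal P(\omega)/\mathcal J$. Since $g|a=1_ag+(1-1_a)$, the restriction of $\Phi$ to the unitary groups respects coordinates. Let $\Theta\colon\Gamma\to\Delta$ be a Borel lifting of it, given by Theorem 8.3.

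For $x$ in the unit ball, the unitaries
$$u:=\operatorname{Re}x+i\sqrt{1-(\operatorname{Re}x)^2},\qquad v:=\operatorname{Im}x+i\sqrt{1-(\operatorname{Im}x)^2}$$
depend continuously on $x$, and $x=\operatorname{Re}u+i\operatorname{Re}v$. Hence $x\mapsto\operatorname{Re}\Theta(u)+i\operatorname{Re}\Theta(v)$ is a Borel lifting of $\Phi$. □

This proves (M3) and finishes the proof of Theorem 1.1.

## 10. Limitations and Open Questions

It is tempting to drop the memories and use a plain product. Step 2 of Lemma 7.5 then only works for $w\in V$, and elementarity no longer extends it to all $w$. The Cohen reals alone do not suffice either: adding $\aleph_2$ of them to a model of CH leaves non-trivial automorphisms of $\mathcal P(\omega)/\mathrm{fin}$ [SS89].

In (M3) we only obtain Borel liftings, whereas [Gha15] obtains continuous ones for Borel ideals and $2^{\aleph_0}=\aleph_2$. The loss occurs in Observation 7.3, since a connected group cannot be approximated continuously by finite nets.

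Our proof uses the inverse of $\Phi$ in Lemma 8.1, so it gives no global lifting theorem for embeddings.

**Question A.** *In our model, does every homomorphism from $\mathcal P(\omega)$ into an analytic quotient agree with a single continuous map on a non-meagre ideal?*

Finally, each closed set of size $\aleph_1$ has its own Silver index, which is why we assume $\kappa^{\aleph_1}=\kappa$. In particular, our models satisfy $2^{\aleph_0}=2^{\aleph_1}$.

**Question B.** *Is (M2) consistent with $\operatorname{cf}(2^{\aleph_0})=\aleph_1$?*
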